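# Online Fair Division Without Advice: Tight Bounds for Proportionality and Maximin Shares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indivisible items arrive one at a time and must be assigned irrevocably to $n$ agents with additive valuations. We determine, up to absolute constants and for all numbers $n$ of agents and $m$ of items, the best deterministic guarantees for two central fairness notions. For goods, the optimal approximation to proportionality up to one item (PROP1) is $\Theta((\log L)/L)$, where $L=2+(\log m)/n$. For chores, the optimal maximin-share (MMS) ratio is $\Theta(\min\{n,\,1+(\log^*m-\log^*n)^+\})$. Both are constant whenever $m\le 2^{O(n)}$. Against an oblivious adversary we obtain, with high probability as $n\to\infty$ and for inputs of any length, $(1-o(1))$-PROP1 for goods, and $(1+o(1))$-PROP1 and $(2+o(1))$-MMS for chores.

## 1. Introduction

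### Model

There are $n\ge2$ agents and $m\ge1$ items. When item $t$ arrives, numbers $v_i(t)\ge0$ are revealed, and the item must be given to one agent. These numbers are values for goods and costs for chores, and they extend additively to sets. Let $A_i$ be agent $i$'s final bundle, and put

$$V_i=\sum_t v_i(t),\qquad b_i=\max_t v_i(t),\qquad o_i=\max_{t\notin A_i}v_i(t).$$

An empty maximum is zero.

- An allocation of goods is **$\alpha$-PROP1**, for $\alpha\le1$, if $v_i(A_i)+o_i\ge\alpha V_i/n$ for all $i$.
- An allocation of chores is **$\beta$-PROP1** if $v_i(A_i)-\max_{t\in A_i}v_i(t)\le\beta V_i/n$ for all $i$.
- An allocation of chores is **$\beta$-MMS** if $v_i(A_i)\le\beta\,\mathrm{MMS}_i$ for all $i$. Here $\mathrm{MMS}_i$ is the minimum, over $n$-partitions of the chores, of the largest $v_i$-cost of a part.

We use the standard inequalities

$$b_i\le v_i(A_i)+o_i,\qquad \max\{V_i/n,\,b_i\}\le \mathrm{MMS}_i\le V_i/n+b_i. \tag{1}$$

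We write $\log$ for $\log_2$ and $x^+$ for $\max\{x,0\}$. The iterated logarithm $\log^*x$ is the number of applications of $\log$ needed to bring $x$ to at most 1.

### Previous results

Chen and Tan [1] tabulate competitive ratios for online fair division. For goods, the one entry they leave open is PROP1 with general valuations and no advance information. Since PROP1 allocations always exist offline, their competitive ratio is the factor $\alpha$ above.

**Goods, deterministic.** Neoh and Teh [3] and Du and Sun [4] showed that no positive factor independent of $m$ is possible. Du and Sun achieved $\Omega(1/\log(nm))$ and proved an upper bound of $4n\log\log m/\log m$ for fixed $n$ and large $m$. They ask for the tight guarantee.

**Chores, deterministic.** Every allocation is $n$-MMS. Song, Tao, Wang and Zhang [7] and Seddighin and Seddighin [8] showed that nothing better is possible when $m$ is unbounded. Song et al. also achieved $\min\{n,O(k),O(\log D)\}$. Here $k$ bounds the number of distinct costs of an agent, and $D$ bounds the ratio between her positive costs. The ratio $2-1/n$ is achievable for identical costs [10] or known total costs [9].

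**Oblivious adversary.** Choo et al. [2] showed that uniformly random allocation of goods is $\Theta(1/\log(n/\delta))$-PROP1 with probability $1-\delta$, and asked for the optimal high-probability factor. Chen and Long [6] improved their bound. The best known factor is $\Omega(1/\log\log(n/\delta))$, due to Cohen, Teh and Wooldridge [5]. They prove it tight for a stronger benchmark and leave optimality for PROP1 open. For chores, we know of no earlier constant MMS guarantee in this model.

### New results

Let $\alpha^*(n,m)$ be the best PROP1 factor that a deterministic online algorithm can guarantee for $m$ goods. Let $\beta^*(n,m)$ be the best such MMS ratio for $m$ chores. All implied constants are absolute. Our algorithms are not told $m$, while the impossibility results in Theorems 1 and 2 hold even if $m$ is known.

**Theorem 1.** For all $n\ge2$ and $m\ge1$,

$$\alpha^*(n,m)=\Theta\Big(\frac{\log L}{L}\Big),\qquad\text{where } L=2+\frac{\log m}{n}.$$

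In particular, a constant factor is achievable if and only if $m\le2^{O(n)}$.

**Theorem 2.** For all $n\ge2$ and $m\ge1$,

$$\beta^*(n,m)=\Theta\big(\min\{n,\ 1+(\log^*m-\log^*n)^+\}\big).$$

The upper bound also holds with $\min\{m,D\}$ in place of $m$.

Thus $O(\log D)$ improves to $O(1+\log^*D)$. Moreover, forcing the ratio $n$ requires the number of chores to be an exponential tower of height $\Omega(n)$.

**Theorem 3.** For $n\ge2$ and $0<\varepsilon\le1/8$, there are randomized online algorithms that, on every fixed input and with probability at least

$$1-\frac{2n^2}{\varepsilon}\exp\big(-\sqrt{\varepsilon^3n}/64\big),$$

return

- (a) for goods, a $(1-4\varepsilon)$-PROP1 allocation;
- (b) for chores, a $(1+4\varepsilon)$-PROP1 allocation, which by (1) is also $(2+4\varepsilon)$-MMS.

For failure probability $\delta$, one may take $\varepsilon=C(\log^2(n/\delta)/n)^{1/3}$ with $C$ an absolute constant, provided this is at most $1/8$. So the optimal high-probability PROP1 factor tends to 1 as $n$ grows, whereas all previous guarantees tend to 0. Proposition 8 shows that exact PROP1 for goods cannot be achieved with probability tending to 1.

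### Sources of ideas

Counters indexed by dyadic value classes appear in [5,7]. Bounds linear in the number of counters appear in [7] and in the carpool problem [13]. Our deterministic adversaries are grouped, quantitative versions of those in [3,4] and [7,8]. Controlling a sum of conditional selection probabilities by a martingale is inspired by work on online edge coloring [11]. The only external theorem we use is dependent rounding [12], stated in Section 5.2.

## 2. Scales and types

Both deterministic algorithms use the following bookkeeping.

Once agent $i$ has seen a positive value, her **scale** $s_i$ is the least number $2^z$, $z\in\mathbb Z$, that is at least every value she has seen, including the current one. An **epoch** of agent $i$ is a maximal time interval on which $s_i$ is constant. Her final scale is at most $2b_i$, so

$$\text{the scales of agent } i\text{'s epochs sum to at most } 4b_i. \tag{2}$$

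An item has **type** $j\ge0$ for agent $i$ if, on arrival,

$$2^{-j-1}s_i<v_i(t)\le2^{-j}s_i.$$

The algorithms keep nonnegative counters indexed by pairs (agent, type), initially zero. When an agent's scale changes, her counters are reset to zero before the current item is processed. The counter $(i,j)$ is **active** if the current item has type $j$ for agent $i$.

## 3. Goods: proof of Theorem 1

### 3.1 A potential for one class of counters

Fix a positive integer $B$. Let $d\in\mathbb Z_{\ge0}^N$ be a vector of counters, and let $T$ be a nonempty set of active counters. Define two possible successors of $d$:

- In $d^{\uparrow}$, every counter in $T$ increases by 1.
- In $d^{\downarrow}$, one largest counter $x\in T$ is *served*, meaning that $d_x$ becomes $(d_x-B)^+$. The other counters in $T$ increase by 1.

**Lemma 4.** Let $0<\sigma\le N$ and $\theta\ge1$, and let $M\ge2$ be an integer. There are a coordinatewise nondecreasing function $\Phi\ge0$ with $\Phi(0)=0$ and an integer

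$$H=O\Big(\frac{BN}{\sigma^2}\Big(N+\frac{\ln M}{\theta}\Big)\Big)$$

such that the following hold whenever $\Phi(d)<1$.

(a) Every counter is at most $H$.

(b) If every counter is less than $M$, then for each nonempty $T$ there is $W\ge0$ such that, with $u=\theta(|T|+\sigma)/B$,

$$\Phi(d^{\uparrow})-\Phi(d)\le(e^u-1)W+M^{-3},$$

$$\Phi(d^{\downarrow})-\Phi(d)\le(e^{u-\theta}-1)W+M^{-3}.$$

*Proof.* Set

$$\ell=\Big\lceil\frac{2B}{\sigma}\Big(2N+\frac{4\ln M}{\theta}\Big)\Big\rceil,\qquad H=\Big\lceil\frac{6\ell N}{\sigma}\Big\rceil.$$

For integer levels $h\ge0$, define

$$k(h)=\frac{\sigma}{2\ell}(H-h)^+,\qquad g(h)=\frac1B\sum_{r>h}k(r),\qquad Y_h(d)=\sum_{x:\,d_x>h}\Big(1+\frac{d_x-h}{B}\Big).$$

Let $E_h(d)=\exp(\theta(Y_h(d)-g(h)))$ if $Y_h(d)>0$, and $E_h(d)=0$ otherwise. Put $\Phi=\sum_{h\ge0}E_h$. This function is nondecreasing and vanishes at 0.

If $\Phi(d)<1$, then

$$Y_h(d)\le g(h)\quad\text{for every }h\ge0. \tag{3}$$

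Since $g(H)=0$, this proves (a).

For (b), let $a=\max_{x\in T}d_x$ and $W=\sum_{h\le a}E_h(d)$. Neither update changes $E_h$ for $h>a$. Let $N_h=|\{x:d_x\ge h\}|$, and call level $h$ *sparse* if $N_h<k(h)-\sigma$. Level 0 is sparse because $k(0)\ge3N$.

*Sparse levels.* Only counters with $d_x\ge h$ contribute to $Y_h(d^\uparrow)$. Each contributes at most $1+(\ell+1)/B$ more than it contributes to $Y_{h+\ell}(d)$. For sparse $h$, (3) therefore gives

$$Y_h(d^\uparrow)\le g(h+\ell)+2N+\frac{\ell(k(h)-\sigma)}B.$$

By the definition of $k$, we have $g(h)-g(h+\ell)\ge\ell(k(h)-\sigma/2)/B$. Hence

$$Y_h(d^\uparrow)-g(h)\le2N-\frac{\ell\sigma}{2B}\le-\frac{4\ln M}{\theta},$$

and so $E_h(d^\uparrow)\le M^{-4}$.

*Other levels.* Suppose $h\le a$ is not sparse. Then $h\ge1$ and $Y_{h-1}(d)>0$. The definition of $Y$ gives

$$Y_h(d^\uparrow)\le Y_{h-1}(d)+\frac{|T|-N_h}{B}.$$

Since $g(h-1)-g(h)=k(h)/B$ and $k(h)-N_h\le\sigma$, it follows that $E_h(d^\uparrow)\le e^uE_{h-1}(d)$.

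There are $a+1\le M$ levels $h\le a$. Summing over them,

$$\sum_{h\le a}E_h(d^\uparrow)\le e^uW+M^{-3}.$$

This proves the first inequality. For each $h\le a$, the served counter contributes at least 1 less to $Y_h(d^\downarrow)$ than to $Y_h(d^\uparrow)$. Thus $E_h(d^\downarrow)\le e^{-\theta}E_h(d^\uparrow)$, which proves the second. ∎

### 3.2 The algorithm

Fix a power of two $K\ge2^{10}$, and set $B=Kn$ and $M=K^{B}$. We first handle inputs with at most $M$ goods.

Keep a counter for each agent and each type $j<\log M$. When a good is assigned, the recipient's active counter, if she has one, changes from $d$ to $(d-B)^+$. Every other active counter increases by 1.

Partition the counters into classes, and give each class the potential of Lemma 4 with the following parameters.

| Class | $N$ | $\sigma$ | $\theta$ |
|---|---|---|---|
| Top class: all types $j<K/4$ | $B/4$ | $B/4$ | $\ln K$ |
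| One lower class for each type $K/4\le j<\log M$ | $n$ | $n/j^2$ | $1$ |

Let $\Psi$ be the sum of these potentials. **The algorithm gives each good to an agent who minimizes the resulting value of $\Psi$.**

**The potential stays below 1.** Initially $\Psi=0$, and resets cannot increase it. Suppose $\Psi<1$ just before a good is assigned. Fewer than $M$ goods have been assigned, so every counter is less than $M$ and Lemma 4(b) applies.

Set $W=0$ for classes with no active counter, whose potentials do not change. Let $W_0$ be the value of $W$ for the top class, and let $W_*$ be the largest value among the lower classes. Apart from the terms $M^{-3}$, the lemma gives three bounds.

- The top class has $u\le\theta/2$. If it is not served, its potential rises by at most $\sqrt K\,W_0$.
- The values of $u$ in the lower classes sum to at most $2n/B=2/K$. Since $e^u-1\le2u$ for $0\le u\le1$, the unserved lower classes together rise by at most $4W_*/K$.
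- Every class has $e^{u-\theta}\le1/2$. Serving its largest active counter changes its potential by at most $-W/2$.

We now exhibit a recipient for whom these changes have nonpositive sum. If $W_0=W_*=0$, any recipient works, by monotonicity. Otherwise, if $W_*\ge4\sqrt K\,W_0$, serve a lower class attaining $W_*$. The sum is at most

$$-W_*/2+W_*/4+4W_*/K\le0.$$

In the remaining case, serve the top class. The sum is at most

$$-W_0/2+16W_0/\sqrt K\le0.$$

There are at most $M$ classes, so each good raises $\Psi$ by at most $M^{-2}$. By induction, $\Psi\le1/M<1$ throughout.

**From counters to values.** Apply Lemma 4(a) with $\ln M=B\ln K$. Counters in the top class are $O(B)$. A counter of type $j\ge K/4$ is $O(j^4BK\ln K)=O(j^6B)$. Thus every counter of type $j$ is bounded by a number $H_j$, where $\sum_j2^{-j}H_j=O(B)$.

Fix an agent, an epoch of scale $s$, and a type $j<\log M$. If she receives $r$ goods of this type during the epoch, she misses at most $Br+H_j$ of them. The total value of the epoch's type-$j$ goods is therefore at most $2(B+1)$ times the value she receives from them, plus $2^{-j}sH_j$.

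Goods of types $j\ge\log M$ are worth at most $2b_i/M$ each, hence at most $2b_i$ in total. Summing over types and epochs and using (2), we obtain

$$V_i\le O(Kn)\,\big(v_i(A_i)+b_i\big). \tag{4}$$

**Unknown $m$.** Run stages $K=2^{10},2^{11},\dots$, where stage $K$ treats the next $K^{Kn}$ goods as a new instance. The values of $K$ grow geometrically, so summing (4) over the stages shows that (4) holds for the whole input with the last value of $K$.

Either this value is $2^{10}$, or $m>(K/2)^{Kn/2}$ and hence $(K/2)\log(K/2)<L$. In both cases $K=O(L/\log L)$. By (1) and (4), the allocation is $\Omega((\log L)/L)$-PROP1.

### 3.3 The matching impossibility

Suppose an algorithm guarantees $\alpha$-PROP1 for $m$ goods, where $0<\alpha\le1$. Any prefix can be padded with worthless goods, so the guarantee holds on every prefix.

Put $\ell=\lfloor2n/\alpha\rfloor+1$ and $q=4/\alpha$. Suppose for contradiction that $m\ge\ell^2q^\ell$.

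The adversary works in phases. At the start of a phase it picks a number $x$ larger than agent 1's total value so far. The $r$-th good of the phase is worth $x$ to agent 1 and $q^{r-\ell}$ to everyone else. The phase ends when agent 1 receives a good. This happens within $\ell$ goods, since otherwise

$$v_1(A_1)+o_1\le2x<\alpha\ell x/n\le\alpha V_1/n.$$

Run $\lceil\ell q^{\ell-1}\rceil$ phases. These use at most $m$ goods. The common total value $V$ of agents $2,\dots,n$ is then at least $\ell>2n/\alpha$.

These agents miss the last good of every phase, so together they receive value at most $V/q$. One of them receives at most

$$\frac{V}{q(n-1)}\le\frac{\alpha V}{2n}.$$

Every good is worth at most $1<\alpha V/(2n)$ to her. This contradicts $\alpha$-PROP1.

Therefore $m<\ell^2q^\ell\le q^{2\ell}$. Since $\ell\le3n/\alpha$ and $q\ge4$, this gives $L\le2q\log q$. Hence $q\ge L/(2\log L)$, that is, $\alpha\le8(\log L)/L$. Theorem 1 follows. ∎

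## 4. Chores: proof of Theorem 2

We group the types into classes whose widths grow like a tower. There are few classes, so many agents place any given chore in the same class. We balance the chore among those agents. A wide class has a large error in the number of chores assigned, but its chores are cheap enough to compensate.

### 4.1 An invariant for one class

Consider a finite set of counters with a nonnegative weight on each unordered pair. For a set $S$ of counters, define

$$f(S)=n|S|+\text{the total weight of pairs meeting }S.$$

A nonnegative real vector $d$ is **safe** if $d(S):=\sum_{x\in S}d_x\le f(S)$ for all $S$. The zero vector is safe, and lowering counters preserves safety.

A **move** is specified by a nonempty set $T$ of counters and a number $0<\Delta\le n$. Each $d_y$ with $y\in T$ is replaced by $(d_y-1)^+$. Then one chosen counter $x\in T$ increases by $\Delta$.

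Given a safe vector $d$ and a move, call a set $S$ **critical** if

$$|S\cap T|<\Delta\qquad\text{and}\qquad f(S)-d(S)<\Delta.$$

**Lemma 5.** Let $d$ be safe.

(a) If choosing $x$ produces an unsafe vector, then $x$ belongs to a critical set.

(b) Suppose $r$ critical sets, not necessarily distinct, cover a nonempty set $Q$, and each contains at most $|Q|/4$ elements of $Q$. If all pairs within $Q$ have weight at least $w$, then $w|Q|^2/4<r\Delta$.

*Proof.* (a) Let $d'$ be the resulting vector, and choose an inclusion-minimal $S$ with $d'(S)>f(S)$. Every $y\in S$ satisfies

$$d'_y>f(S)-f(S\setminus\{y\})\ge n\ge\Delta.$$

So no counter of $S$ was truncated at zero, and

$$d(S)-|S\cap T|+\Delta\,\mathbf 1[x\in S]=d'(S)>f(S)\ge d(S).$$

Hence $x\in S$ and $S$ is critical.

(b) Let the sets be $S_1,\dots,S_r$. Call a pair $\{x,y\}$ *crossed* if one set contains $x$ but not $y$, and another contains $y$ but not $x$.

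For each $x\in Q$, fix a set $S(x)$ of the family containing $x$. At most $|Q|^2/4$ ordered pairs $(x,y)\in Q^2$ have $y\in S(x)$, and at most that many have $x\in S(y)$. Every remaining pair consists of distinct elements and is crossed. So at least $|Q|^2/4$ unordered pairs within $Q$ are crossed.

Let $\deg x$ be the number of sets containing $x$, and put $U_k=\{x:\deg x\ge k\}$ for $1\le k\le r$. Each counter belongs to equally many of the $U_k$ and of the $S_k$. A pair $\{x,y\}$ meets exactly $\max\{\deg x,\deg y\}$ of the $U_k$. It meets at least that many of the $S_k$, and at least one more if it is crossed. Since $d$ is safe,

$$r\Delta>\sum_k\big(f(S_k)-d(S_k)\big)\ge\sum_k\big(f(U_k)-d(U_k)\big)+\frac{w|Q|^2}4\ge\frac{w|Q|^2}4.\qquad∎$$

### 4.2 The algorithm

Define

$$J=a_1=\max\{8,\lceil\sqrt n\,\rceil\},\qquad a_{r+1}=2^{\lceil a_r/2\rceil}.$$

Class 0 consists of the counters of types $j<J$. For $r\ge1$, class $r$ consists of those with $a_r\le j<a_{r+1}$. Each class is a separate system as in Section 4.1, with the following weights.

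- In class 0, every pair has weight $16J/n$. A pair of counters of the same type $j$ has additional weight $(j+1)^2$.
- In every other class, every pair has weight 1.

Chore $t$ is processed as follows.

1. If some agent has $v_i(t)=0$ or $v_i(t)\le s_i/t^2$, give her the chore and make no move.
2. Otherwise there are $n$ active counters. Select class 0 if it contains at least $n/2$ of them. If it does not, select a class $r\ge1$ containing the most active counters.
3. Let $T$ be the set of active counters in the selected class, and let $\Delta=|T|/32$. Make the move, choosing an $x\in T$ that preserves safety. Give the chore to the owner of $x$.

**A safe choice always exists.** Suppose not. By Lemma 5(a), each $x\in T$ belongs to a critical set $S_x$.

If the selected class is not class 0, apply Lemma 5(b) to these $|T|$ sets with $Q=T$ and $w=1$. It gives $|T|^2/4<|T|^2/32$, a contradiction.

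Suppose class 0 is selected. Let $T_j$ be the set of counters of type $j$ in $T$. Call $j$ *popular* if

$$|T_j|\ge\frac{|T|}{4(j+1)^2}.$$

The popular types contain more than half of $T$, because $\sum_{j\ge0}(j+1)^{-2}<2$.

For each popular $j$, some critical set contains more than $|T_j|/4$ elements of $T_j$. Otherwise Lemma 5(b), applied to the sets $S_x$ with $x\in T_j$, would give

$$(j+1)^2<\frac{4\Delta}{|T_j|}\le\frac{(j+1)^2}2.$$

Choose one such set for each popular type. These at most $J$ sets cover a set $Q\subseteq T$ with $|Q|\ge|T|/8$. Each of them contains fewer than $\Delta\le|Q|/4$ elements of $Q$. Lemma 5(b) now gives

$$\frac{16J}{n}\cdot\frac{|T|^2}{256}<\frac{J|T|}{32}.$$

This says $|T|<n/2$, contradicting the selection of class 0.

**Bounding the counters.** Apply safety to singletons. A counter of type $j<J$ is at most

$$n+n(j+1)^2+16J^2=O\big(n(j+1)^2\big).$$

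A counter of type $j$ in class $r\ge1$ is at most $n+na_{r+1}=O(n2^{j/2})$. Calling these bounds $H_j$, we have $\sum_j2^{-j}H_j=O(n)$.

**Bounding the costs.** Let $R$ be the number of classes that ever contain an active counter in step 2, taking $R=1$ if there are none. Every move has $\Delta\ge n/(64R)$.

Fix an agent, an epoch of scale $s$, and a type $j$. Suppose the epoch contains $c$ chores of this type, of which she receives $c'$ in step 3. Her counter starts at zero and falls by at most 1 per such chore. Hence

$$c'\cdot\frac n{64R}\le c+H_j.$$

Multiply by $2^{-j}s$ and sum over types and epochs, using (2). The chores she receives in step 1 cost at most $2b_i\sum_tt^{-2}\le4b_i$. Therefore

$$v_i(A_i)\le\frac{64R}{n}\big(2V_i+O(n)\,b_i\big)+4b_i=O(R)\,\mathrm{MMS}_i.$$

**Bounding $R$.** Since $a_r\ge8$, we have $a_{r+1}\ge2a_r$, and so $a_{r+2}\ge2^{a_r}$. Also $a_3\ge2^J\ge J^2\ge n$. Thus $\log^*a_{3+2k}\ge\log^*n+k$ for all $k\ge0$.

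Every type occurring in step 2 is less than both $2\log m$ and $\log(2D)$. As $a_r\ge8$, class $r\ge1$ can occur only if $a_r\le\min\{m,D\}$. Consequently

$$R=O\big(1+(\log^*\min\{m,D\}-\log^*n)^+\big).$$

Every allocation is also $n$-MMS, so the upper bound of Theorem 2 follows.

### 4.3 The matching impossibility

Fix $1\le k\le n$. Divide the agents into $k$ nonempty groups, each of size at most $2n/k$. Agents in the same group will have identical costs. Put

$$\tau_0=1,\qquad \tau_r=n\,\tau_{r-1}2^{\tau_{r-1}}.$$

Call a prefix *unfair* if some agent has positive cost at least $k/12$ times her MMS for that prefix.

We construct adversarial procedures $P_0,\dots,P_k$. Procedure $P_r$ sets costs only for groups $1,\dots,r$. It has the following property, from any history and whatever costs are used for the other groups:

> Within $\tau_r$ chores, either an unfair prefix occurs or a chore goes to a group numbered above $r$. The procedure stops at the first such event.

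Procedure $P_0$ presents one chore.

For $P_r$, write $\tau=\tau_{r-1}$, and choose $x>0$ at least as large as the total cost of all previous chores to a member of group $r$. Call $P_{r-1}$ up to $n2^\tau$ times. In each call, the $s$-th chore costs $2^sx$ to the members of group $r$. This uses at most $\tau_r$ chores.

If no stopping event for $P_r$ occurs, every call ends with a chore assigned to group $r$. For that group, this chore accounts for at least half the cost of the call. Let $V$ be the total cost of all the calls to a member of group $r$, so $V\ge n2^\tau x$. Some member receives cost at least $Vk/(4n)$. By (1), her MMS is at most

$$\frac{V+x}{n}+2^\tau x\le\frac{3V}n.$$

So the prefix is unfair, which proves the property.

No group is numbered above $k$, so $P_k$ forces an unfair prefix. Padding with zero-cost chores gives $\beta^*(n,m)\ge k/12$ whenever $m\ge\tau_k$.

We have $\tau_1=2n$ and $\tau_r\le2^{2^{\tau_{r-1}}}$ for $r\ge2$. Hence $\log^*\tau_k\le\log^*n+2k$, and we may take

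$$k=\min\Big\{n,\Big\lfloor\frac{\log^*m-\log^*n-1}{2}\Big\rfloor\Big\}$$

whenever this is positive. A single unit-cost chore shows that $\beta^*(n,m)\ge1$ in all cases. Theorem 2 follows. ∎

## 5. Randomized algorithms: proof of Theorem 3

Each agent claims items by a random rule that depends only on her own values and her own earlier claims. We couple these rules so that a good rarely has two claimants and a chore rarely has none.

We may assume $\varepsilon^3n\ge16$, since otherwise the probability bound is vacuous. Set

$$\rho=\begin{cases}(1-\varepsilon)/n&\text{for goods,}\\(1+\varepsilon)/n&\text{for chores,}\end{cases}\qquad \eta=\sqrt{\varepsilon/n},\qquad q=\rho/\eta,\qquad\gamma=e^{-\sqrt{\varepsilon^3n}/64}.$$

Then $\eta\le1$ and $\rho\le q\le\varepsilon$.

### 5.1 The rule for one agent

Fix an agent and omit her index. Let $\xi_t\in\{0,1\}$ indicate whether she claims item $t$, and put $Z_t=\sum_{s\le t}\xi_sv(s)$.

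Inductively, the distribution of $Z_{t-1}$ has finite support and is computable from the values already seen. Let $\lambda_t$ be the least $z$ with $\Pr[Z_{t-1}\le z]\ge q$. She claims item $t$ with probability $\pi_t(Z_{t-1})$, where

$$\pi_t(z)=\eta\ \text{ for }z<\lambda_t,\qquad\pi_t(z)=0\ \text{ for }z>\lambda_t.$$

The value $\pi_t(\lambda_t)\in[0,\eta]$ is chosen so that $\mathbb E\,\xi_t=\rho$. This is possible because $\Pr[Z_{t-1}<\lambda_t]<q\le\Pr[Z_{t-1}\le\lambda_t]$.

Since $Z_t$ is nondecreasing in $t$, so is $\lambda_t$. Consequently, almost surely,

$$\text{if she claims an item }s\le t,\text{ then }Z_{s-1}\le\lambda_t. \tag{5}$$

**Lemma 6.**

(a) The total value of her claims, excluding the last one, is at most $\rho V/(1-q)$.

(b) In the goods case, let $\omega=\min_{x\ge0}\{x+\rho\sum_t(v(t)-x)^+\}$. Then

$$\Pr[Z_m<\rho V-\omega-\varepsilon b]\le9\gamma.$$

*Proof.* (a) By (5), this total is at most $\lambda_m$. Moreover, $(1-q)\lambda_m\le\mathbb E Z_{m-1}\le\rho V$.

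(b) Assume $b>0$, and write $V^{t}=\sum_{s\le t}v(s)$. Applying (5) to the last claim before $t$, if there is one, gives for every $x\ge0$

$$Z_{t-1}\le\lambda_t+x+\sum_{s<t}\xi_s(v(s)-x)^+.$$

Taking expectations and minimizing over $x$ yields $\rho V^{t-1}\le\lambda_t+\omega$.

Define

$$G_t=\frac{\rho V^t-Z_t-\omega}{b},\qquad\kappa=\frac\eta{2\rho}\ge1,\qquad u_t=\mathbb E\,e^{\kappa G_t}.$$

Fix $t$, and put $w=v(t)/b\in[0,1]$ and $y=\eta w$. Then $G_t-G_{t-1}=w(\rho-\xi_t)$.

If $G_{t-1}>0$, then $Z_{t-1}<\lambda_t$, so she claims with probability $\eta$. Since $1-e^{-\kappa w}\ge1-e^{-w}\ge5w/8$, the conditional expectation of $e^{\kappa(G_t-G_{t-1})}$ is

$$e^{y/2}\big(1-\eta(1-e^{-\kappa w})\big)\le e^{-y/8}.$$

If $G_{t-1}\le0$, that conditional expectation is at most $e^{y/2}$, and $e^{\kappa G_{t-1}}\le1$. Combining the two cases,

$$u_t\le e^{-y/8}u_{t-1}+e^{y/2}-e^{-y/8}.$$

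Since $y\le1$,

$$e^{y/2}-e^{-y/8}=(1-e^{-y/8})\sum_{k=0}^4e^{ky/8}\le9(1-e^{-y/8}).$$

As $u_0\le1$, induction gives $u_t\le9$ for all $t$. Finally, $\kappa\varepsilon\ge\sqrt{\varepsilon^3n}/2$, so Markov's inequality gives $\Pr[G_m>\varepsilon]\le9e^{-\kappa\varepsilon}\le9\gamma$. ∎

### 5.2 Coupling the agents

We use the following result, which is the theorem of [12] applied to a star.

> **Dependent rounding.** For every $p\in[0,1]^n$, one can sample $\xi\in\{0,1\}^n$ such that $\mathbb E\,\xi_i=p_i$ for all $i$, the sum $\sum_i\xi_i$ is always the floor or ceiling of $\sum_ip_i$, and
> $$\Pr[\xi_i=c\text{ for all }i\in S]\le\prod_{i\in S}\Pr[\xi_i=c]$$
> for every set $S$ and each $c\in\{0,1\}$.

It implies that, for real $z_i$ with $|z_i|\le1/2$,

$$\mathbb E\exp\Big(\sum_iz_i(\xi_i-p_i)\Big)\le\exp\Big(2\sum_iz_i^2p_i(1-p_i)\Big). \tag{6}$$

To see this, first take coefficients $y_i$ of a common sign. The product $\prod_ie^{y_i\xi_i}$ expands with nonnegative coefficients in the variables $\xi_i$ or in the variables $1-\xi_i$. Its expectation is therefore at most $\prod_i\mathbb E\,e^{y_i\xi_i}$. Also $\mathbb E\,e^{y_i(\xi_i-p_i)}\le e^{y_i^2p_i(1-p_i)}$ when $|y_i|\le1$. Now separate the positive and negative $z_i$ by Cauchy–Schwarz, and take $y_i=2z_i$.

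**The algorithm.** For item $t$, compute $p_{i,t}=\pi_{i,t}(Z_{i,t-1})$ for every agent, and sample the claims by dependent rounding. Give the item to a claimant if there is one, and otherwise to any agent. Every claim counts toward $Z_{i,t}$, whether or not the claimant receives the item.

Conditional on the entire past, agent $i$ claims with probability exactly $p_{i,t}$. Her claims therefore have exactly the distribution analyzed in Section 5.1.

Let $P_t=\sum_ip_{i,t}$. Call a good **bad** if $P_t>1$, and a chore **bad** if $P_t<1$. A good that is not bad has at most one claimant. A chore that is not bad has at least one.

**Lemma 7.** Every item is bad with probability at most $\gamma$, however many items precede it.

*Proof.* Fix $t$. Let $\mathcal F_s$ be the history through item $s$, and define

$$X_{i,s}=\mathbb E[p_{i,t}\mid\mathcal F_s]/\eta\qquad(0\le s<t).$$

This is a martingale in $[0,1]$, with $X_{i,0}=q$ and $X_{i,t-1}=p_{i,t}/\eta$.

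The input is fixed, and agent $i$'s transition probabilities depend only on her own state. Hence $X_{i,s}$ is a function of $Z_{i,s}$. Given $\mathcal F_{s-1}$, it is determined by $\xi_{i,s}$, so

$$X_{i,s}-X_{i,s-1}=a_i(\xi_{i,s}-p_{i,s}),$$

where $a_i\in[-1,1]$ is $\mathcal F_{s-1}$-measurable.

Let $\theta=\varepsilon/32$ for goods and $\theta=-\varepsilon/32$ for chores, and set

$$\varphi(x)=\theta x+8\theta^2x(1-x).$$

On $[0,1]$ we have $|\varphi'|\le2|\theta|$. Since $\varphi$ is quadratic,

$$\varphi(X_{i,s})-\varphi(X_{i,s-1})=z_i(\xi_{i,s}-p_{i,s})-8\theta^2a_i^2\,p_{i,s}(1-p_{i,s}).$$

Here $z_i$ is the difference of $\varphi$ between the two possible values of $X_{i,s}$, so $|z_i|\le2|\theta||a_i|\le1/2$.

By (6), the process $\exp(\sum_i\varphi(X_{i,s}))$ is a supermartingale. Using $\varphi(x)\ge\theta x$ and $nq\le2/\eta$, we obtain

$$\mathbb E\exp\big(\theta(P_t-n\rho)/\eta\big)\le\exp(8\theta^2nq)\le\exp(16\theta^2/\eta).$$

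If item $t$ is bad, then $\theta(P_t-n\rho)\ge|\theta|\varepsilon$. By Markov's inequality, this has probability at most

$$\exp\big((16\theta^2-|\theta|\varepsilon)/\eta\big)=\exp\big(-\varepsilon^2/(64\eta)\big)=\gamma.\qquad∎$$

### 5.3 Completing the proof

By Lemma 7, Markov's inequality and a union bound, with probability at least $1-n^2\gamma/\varepsilon$,

$$v_i(\text{bad items})\le\varepsilon V_i/n\quad\text{for every }i. \tag{7}$$

**Chores.** Every chore in $A_i$ is bad or was claimed by $i$. Remove her last claimed chore if it belongs to $A_i$. By Lemma 6(a) and (7), her remaining cost is at most

$$\Big(\frac{1+\varepsilon}{1-\varepsilon}+\varepsilon\Big)\frac{V_i}n\le(1+4\varepsilon)\frac{V_i}n.$$

This proves part (b).

**Goods.** Agent $i$ receives every good she claims that is not bad. Combine Lemma 6(b) with (7). Except with probability $n^2\gamma/\varepsilon+9n\gamma\le2n^2\gamma/\varepsilon$, every agent has

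$$v_i(A_i)\ge(1-2\varepsilon)V_i/n-\omega_i-\varepsilon b_i.$$

All goods worth more than $o_i$ to her belong to $A_i$. Taking $x=o_i$ in the definition of $\omega_i$ therefore gives $\omega_i\le o_i+\rho\,v_i(A_i)$. Using (1) and $\rho\le\varepsilon$, we conclude that

$$(1+2\varepsilon)\big(v_i(A_i)+o_i\big)\ge(1-2\varepsilon)V_i/n.$$

Since $(1-2\varepsilon)/(1+2\varepsilon)\ge1-4\varepsilon$, part (a) follows. ∎

### 5.4 The loss cannot be removed

**Proposition 8.** For $n\ge100$, every randomized online algorithm for goods fails exact PROP1 with probability at least $1/250$ on some fixed input.

*Proof.* Put $s=\lceil n/10\rceil$, so that $s<n/8$. Choose two *special* agents uniformly at random.

The *long input* begins with $n-s$ goods worth 1 to everyone, followed by $n+1$ *late* goods. Each nonspecial agent values every late good at $n^3$. Each special agent values the first $\lceil n/2\rceil$ late goods at $1/4$ and the rest at 1. The *short input* stops after the first $\lceil n/2\rceil$ late goods. Present each input with probability $1/2$.

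Fix a deterministic algorithm. At least $s$ agents receive none of the first $n-s$ goods. Both special agents are among them with probability at least

$$\frac{s(s-1)}{n(n-1)}\ge0.009.$$

Suppose this happens and the algorithm is PROP1 on both inputs.

On the short input, a special agent has $V_i/n>1$ and $o_i\le1$, so she receives a late good worth $1/4$. On the long input she has $V_i/n>3/2$, so she needs a second late good. Each nonspecial agent also needs a late good on the long input, because $n+n^3<(n+1)n^3/n$.

This requires $n+2$ late goods, but there are only $n+1$. So every deterministic algorithm fails with probability at least $0.0045>1/250$ on the random input. Averaging over a randomized algorithm's coins gives the required fixed input. ∎

## 6. Remaining questions

The constants in Theorems 1 and 2 are large, and we have not optimized them or the running times. Theorem 3 is informative only for large $n$. We do not know the optimal rate at which the randomized PROP1 factor approaches 1. We also do not know whether the limiting randomized MMS ratio for chores is below 2.
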